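\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dint}{\,\mathrm{d}}

\title{\bfseries Random polytopes in products of balls:\\ A short proof via centroids of facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Besau, Gusakova and Th\"ale on the growth rate of the expected number of facets of a random block-beta polytope. The probability that $d$ sample points span a facet is bounded in terms of their centroid alone. The blocks of the centroid are independent, so only an estimate in a single ball remains, and this follows by expanding a squared norm. Neither integral geometry nor cap coverings are needed. The same argument covers faces of every dimension and all parameters $\beta_i>-1$, which confirms two conjectures of these authors.
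\end{abstract}

\section{Introduction and results}

\subsection{Motivation and background}

The convex hull of $n$ independent random points in $\RR^d$ is a basic model of stochastic geometry, whose face numbers have been studied since the work of R\'enyi and Sulanke \cite{RS}. For uniform points in a convex body $K$, their growth is dictated by the boundary of $K$. The expected number of faces of any fixed dimension has order
\begin{itemize}
\item[(i)] $n^{\frac{d-1}{d+1}}$ if $K$ has a smooth boundary with positive curvature,
\item[(ii)] $(\ln n)^{d-1}$ if $K$ is a polytope,
\end{itemize}
see \cite{Barany,Reitzner}.

Products of Euclidean balls lie between these two cases. For the uniform distribution they were considered by Dwyer \cite{Dwyer}, who found that the order depends only on the largest dimension of a factor and on the number of factors of that dimension.\footnote{We cite \cite{Dwyer} from memory and have not compared its proofs with ours. None of its results is used here.} Besau, Gusakova and Th\"ale \cite{BGT} determined the order of the expected facet number for products of beta distributions with non-negative parameters. They use the Blaschke--Petkantschin formula and polyspherical coordinates to pass to weighted caps and sections of a cube. They then bound a Sylvester-type functional and analyse the resulting multiple integrals case by case.

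A second route leads through the \emph{wet part} of a probability measure, which is the union of all half-spaces of measure at most $t$. Write $w(t)$ for its measure. For uniform points in a convex body, the expected face numbers have order $n\,w(1/n)$ by the work of B\'ar\'any and Larman \cite{BL} and B\'ar\'any \cite{Barany}. Pafis \cite[Thm.~1.3]{PafisRandom} recently extended this to all log-concave measures, which include those of \cite{BGT}. On this route one still has to compute $w$, and the general theorem rests on an economic cap covering theory for log-concave measures \cite{PafisCover} and on a doubling inequality for $w$ \cite{GP}.

The aim of this note is to show that for products of balls both routes can be replaced by a direct argument that uses only elementary probability.

\subsection{Principal results}

Let $d_1,\ldots,d_m$ be positive integers with sum $d\geq 2$, and let $\beta_1,\ldots,\beta_m>-1$. Denote by $\mu_i$ the \emph{beta distribution} on the Euclidean unit ball $B_2^{d_i}$, whose density is proportional to $(1-\|y\|^2)^{\beta_i}$. The \emph{block-beta distribution} is the product measure
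\[
\mu:=\mu_1\otimes\cdots\otimes\mu_m\qquad\text{on}\qquad Z:=B_2^{d_1}\times\cdots\times B_2^{d_m}\subset\RR^d .
\]
Let $X_1,X_2,\ldots$ be independent with distribution $\mu$, let $\cP_n$ be the convex hull of $X_1,\ldots,X_n$, and let $f_j(\cP_n)$ be its number of $j$-dimensional faces. Following \cite{BGT}, put
\[
k_i:=\frac{d_i+\beta_i}{1+\beta_i},\qquad k_{\max}:=\max_i k_i,\qquad \#k_{\max}:=\#\{i:k_i=k_{\max}\}.
\]
The symbol $\asymp$ stands for equality up to positive factors that are bounded above and below in terms of the $d_i$ and $\beta_i$.

\begin{theorem}\label{thm:main}
For all $\beta_1,\ldots,\beta_m>-1$ and all $j\in\{0,\ldots,d-1\}$, as $n\to\infty$,
\[
\EE f_j(\cP_n)\asymp n^{\frac{k_{\max}-1}{k_{\max}+1}}(\ln n)^{\#k_{\max}-1}.
\]
\end{theorem}

The case $j=d-1$ and $\beta_1,\ldots,\beta_m\geq0$ is the main theorem of \cite{BGT}. The extensions to all $j$ and to negative parameters are Conjectures 5.2 and 5.4 there. For non-negative parameters the first of these also follows from \cite{PafisRandom}, but $\mu$ is not log-concave once some $\beta_i$ is negative. Neither extension requires an extra argument in our proof.

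The idea is the following. The measure of the smallest half-space containing a point $z\in Z$ is, up to constants, a product $\Delta(z)$ of one factor per block. If $d$ sample points span a facet, then a half-space through their centroid contains no further sample point. We may therefore forget the hyperplane of the facet, which couples the blocks, and keep only the centroid, whose blocks are independent. The logarithms then arise from multiplying $\#k_{\max}$ independent random variables with the same tail exponent.

The passage to the centroid is the step that we have not found in the literature. The other ingredients are classical, and we credit them where they occur.

\begin{corollary}\label{cor:main}
As $n\to\infty$,
\[
\EE\,\mu(Z\setminus\cP_n)\asymp n^{-\frac{2}{k_{\max}+1}}(\ln n)^{\#k_{\max}-1}.
\]
For $\beta_1=\cdots=\beta_m=0$ this is the order of the expected volume difference, with $k_i=d_i$.
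\end{corollary}

Section \ref{sec:prelim} contains two elementary probabilistic lemmas, and Section \ref{sec:geom} the two geometric estimates. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:proofs}. Section \ref{sec:open} lists questions that the method leaves unanswered.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The blocks of $x\in\RR^d$ are written $x^{(i)}\in\RR^{d_i}$. We write $A\lesssim B$, or $B\gtrsim A$, if $A\leq CB$ for a constant $C$ that depends only on the model parameters. Put
\[
a_i:=\beta_i+\frac{d_i+1}{2}>0,\qquad \theta_i:=\frac{\beta_i+1}{a_i}=\frac{2}{k_i+1}.
\]
The minimum $\theta:=\min_i\theta_i=2/(k_{\max}+1)$ is attained exactly $r:=\#k_{\max}$ times, and the rate in Theorem \ref{thm:main} equals $n^{1-\theta}(\ln n)^{r-1}$. For a point $y$ of a unit ball and for $z\in Z$, let
\[
\delta(y):=1-\|y\|^2,\qquad \Delta(z):=\prod_{i=1}^m\delta(z^{(i)})^{a_i}.
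\]

\subsection{The beta distribution}

\begin{lemma}\label{lem:beta}
Let $Y$ have distribution $\mu_i$. Uniformly in unit vectors $u\in\RR^{d_i}$ and points $y\in B_2^{d_i}$,
\begin{align}
\PP(\delta(Y)\leq t)&\asymp t^{\beta_i+1}&&\text{for }0<t\leq1,\label{eq:shell}\\
\PP(1-u\cdot Y\leq t)&\asymp t^{a_i}&&\text{for }0<t\leq1,\label{eq:cap}\\
\PP(1-y\cdot Y\leq t)&\lesssim t^{a_i}&&\text{for }t>0.\label{eq:capy}
\end{align}
The upper bound in \eqref{eq:shell} also holds for all $t>0$.
\end{lemma}

\begin{proof}
By polar coordinates, $\delta(Y)$ has a density proportional to $s^{\beta_i}(1-s)^{d_i/2-1}$ on $(0,1)$, which gives \eqref{eq:shell}. Integrating out the $d_i-1$ coordinates orthogonal to $u$ shows that $u\cdot Y$ has a density proportional to $(1-s^2)^{a_i-1}$ on $(-1,1)$, which gives \eqref{eq:cap}. All upper bounds are trivial for $t\geq1$. For $t<1$ write $y=\|y\|u$. Then $y\cdot Y\geq1-t>0$ implies $u\cdot Y\geq1-t$, so \eqref{eq:capy} follows from \eqref{eq:cap}.
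\end{proof}

\subsection{Products of independent random variables}

The next lemma takes the place of the integral asymptotics of Affentranger and Wieacker \cite{AW}, which are extended in \cite{BGT}. The choice of the exponent $q$ in its proof is the device known as Rankin's trick.

\begin{lemma}\label{lem:product}
Let $U_1,\ldots,U_m$ be independent random variables in $(0,1]$ with product $U$. Let $p_1,\ldots,p_m>0$, and suppose that $p:=\min_ip_i$ is attained exactly $r$ times. For large $s$ the following holds, with constants depending only on the $p_i$ and on the constants in the hypotheses.
\begin{itemize}
\item[(a)] If $\PP(U_i\leq t)\lesssim t^{p_i}$ for all $i$ and $0<t\leq1$, then $\EE e^{-sU}\lesssim s^{-p}(\ln s)^{r-1}$.
\item[(b)] If $\PP(U_i\leq t)\gtrsim t^{p_i}$ for all $i$ and $0<t\leq1$, then $\PP(U\leq 1/s)\gtrsim s^{-p}(\ln s)^{r-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
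We may assume that $p_1=\cdots=p_r=p$. For $q>0$ and $0\leq\varepsilon<1$, Fubini's theorem gives
\begin{equation}\label{eq:moment}
\EE\big[\max\{U_i,\varepsilon\}^{-q}\big]=1+q\int_\varepsilon^1t^{-q-1}\,\PP(U_i\leq t)\dint t .
\end{equation}

(a) Let $q:=p-1/\ln s$, so that $0<q<p$ and $s^{-q}=e\,s^{-p}$. By \eqref{eq:moment} with $\varepsilon=0$ we have $\EE U_i^{-q}\lesssim1+(p_i-q)^{-1}$. This is $\lesssim\ln s$ for $i\leq r$ and $\lesssim1$ for $i>r$. Moreover, $\PP(U_1\leq t)\lesssim\min\{t^p,1\}\leq t^q$ for all $t>0$, and hence
\[
\EE e^{-xU_1}=\int_0^\infty\PP(U_1\leq v/x)\,e^{-v}\dint v\lesssim x^{-q}\qquad\text{for }x>0,
\]
with a constant independent of $q\in(0,p)$. Conditioning on $U_2,\ldots,U_m$ and taking $x=sU_2\cdots U_m$, we obtain
\[
\EE e^{-sU}\lesssim s^{-q}\prod_{i=2}^m\EE U_i^{-q}\lesssim s^{-p}(\ln s)^{r-1}.
\]

(b) For $2\leq i\leq r$ let $W_i:=\max\{U_i,s^{-1/r}\}$. Then $\EE W_i^{-p}\gtrsim\ln s$ by \eqref{eq:moment}. Since $U\leq U_1W_2\cdots W_r$ and $sW_2\cdots W_r\geq1$, conditioning on the $W_i$ yields
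\[
\PP(U\leq1/s)\geq\PP\Big(U_1\leq\frac1{sW_2\cdots W_r}\Big)\gtrsim s^{-p}\prod_{i=2}^r\EE W_i^{-p}\gtrsim s^{-p}(\ln s)^{r-1}.\qedhere
\]
\end{proof}

\section{Reduction to a single ball and geometric estimates}\label{sec:geom}

\subsection{Half-spaces through a point}

We first compare half-spaces with products of caps. Part (a) below is a block version of the orthant argument for points with independent coordinates \cite{BKST}. The half-space in part (b) is bounded by the tangent hyperplane at $z$ to a level set of the logarithmic barrier $-\sum_i\ln\delta(x^{(i)})$.

\begin{lemma}\label{lem:depth}
There are constants $c,C>0$ such that for every interior point $z$ of $Z$,
\begin{itemize}
\item[(a)] every closed half-space $H$ containing $z$ satisfies $\mu(H)\geq c\,\Delta(z)$,
\item[(b)] some closed half-space $H$ containing $z$ satisfies $\mu(H)\leq C\Delta(z)$.
\end{itemize}
\end{lemma}

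\begin{proof}
(a) Let $w$ be the inner normal of $H$, and write $w^{(i)}=\|w^{(i)}\|u_i$ with unit vectors $u_i$. If $u_i\cdot x^{(i)}\geq\|z^{(i)}\|$ for all $i$, then $w\cdot x\geq\sum_i\|w^{(i)}\|\,\|z^{(i)}\|\geq w\cdot z$, and so $x\in H$. Thus $H$ contains a product of caps of heights $1-\|z^{(i)}\|\geq\delta(z^{(i)})/2$, and \eqref{eq:cap} gives the claim.

(b) As $\Delta(0)=1$, we may assume that $z\neq0$. The half-space
\[
H:=\Big\{x\in\RR^d:\ \sum_{i=1}^m\frac{1-z^{(i)}\cdot x^{(i)}}{\delta(z^{(i)})}\leq m\Big\}
\]
contains $z$. On $Z$ all summands are non-negative, so every $x\in H\cap Z$ satisfies $1-z^{(i)}\cdot x^{(i)}\leq m\,\delta(z^{(i)})$ for all $i$. Now apply \eqref{eq:capy} in each block.
\end{proof}

\subsection{The centroid of random points in a ball}

The centroid of $d$ points in a ball can be close to the boundary only if the first point is close to the boundary and the others lie in a small cap around it. Conditioning on one point in this way is a familiar step, see for example \cite{Newman}.

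\begin{lemma}\label{lem:centroid}
Let $Y_1,\ldots,Y_d$ be independent with distribution $\mu_i$, and let $\bar Y:=(Y_1+\cdots+Y_d)/d$. Then
\[
\PP(\delta(\bar Y)\leq t)\lesssim t^{\beta_i+1+(d-1)a_i}\qquad\text{for }t>0.
\]
\end{lemma}

\begin{proof}
Expanding $\|\bar Y\|^2$ gives
\[
d^2\,\delta(\bar Y)=\sum_{j,\ell=1}^d(1-Y_j\cdot Y_\ell),
\]
and every term is non-negative. Hence $\delta(\bar Y)\leq t$ forces
\[
\delta(Y_1)\leq d^2t\qquad\text{and}\qquad 1-Y_1\cdot Y_\ell\leq d^2t\quad\text{for }\ell=2,\ldots,d.
\]
The first event has probability $\lesssim t^{\beta_i+1}$ by Lemma \ref{lem:beta}. Given $Y_1$, the other $d-1$ events are independent, and each has probability $\lesssim t^{a_i}$ by \eqref{eq:capy}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Initial preparation}

Let $n>d$. Since $\mu$ has a density, almost surely the sample points are interior points of $Z$ and no $d+1$ of them lie on a hyperplane. Thus $\cP_n$ is a simplicial $d$-polytope. Each vertex lies in a $j$-face, and each $j$-face lies in a facet, so
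\[
\frac{f_0(\cP_n)}{j+1}\leq f_j(\cP_n)\leq\binom{d}{j+1}f_{d-1}(\cP_n).
\]
To prove Theorem \ref{thm:main} it therefore suffices to bound $\EE f_{d-1}(\cP_n)$ from above and $\EE f_0(\cP_n)$ from below.

\subsection{Step 1: Upper bound}

As in \cite{RS}, we count the $d$-tuples that span a facet. Condition on $X_1,\ldots,X_d$, and let $H^+$ and $H^-$ be the closed half-spaces bounded by their affine hull. These points span a facet only if $H^+$ or $H^-$ contains none of $X_{d+1},\ldots,X_n$. Both half-spaces contain the centroid $\bar X:=(X_1+\cdots+X_d)/d$, so Lemma \ref{lem:depth}(a) gives
\begin{equation}\label{eq:key}
\EE f_{d-1}(\cP_n)\leq\binom nd\,\EE\Big[(1-\mu(H^+))^{n-d}+(1-\mu(H^-))^{n-d}\Big]\leq2\binom nd\,\EE e^{-c(n-d)\Delta(\bar X)}.
\end{equation}
Now $\Delta(\bar X)$ is the product of the independent random variables $U_i:=\delta(\bar X^{(i)})^{a_i}$, and $\PP(U_i\leq t)\lesssim t^{d-1+\theta_i}$ by Lemma \ref{lem:centroid}. Applying Lemma \ref{lem:product}(a) with $p_i=d-1+\theta_i$ and $s=c(n-d)$, we find
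\[
\EE f_{d-1}(\cP_n)\lesssim n^d\,n^{-(d-1+\theta)}(\ln n)^{r-1}=n^{1-\theta}(\ln n)^{r-1}.
\]

\subsection{Step 2: Lower bound}

Here we use the standard wet part argument \cite{BL,BFGHR}. Condition on $X_1$, and suppose that $\Delta(X_1)\leq1/(Cn)$. By Lemma \ref{lem:depth}(b), $X_1$ lies in a half-space of measure at most $1/n$. With probability at least $(1-1/n)^{n-1}\geq1/e$ this half-space contains none of $X_2,\ldots,X_n$, and then $X_1$ is a vertex. Hence
\[
\EE f_0(\cP_n)\geq\frac ne\,\PP\Big(\Delta(X_1)\leq\frac1{Cn}\Big).
\]
Now $\Delta(X_1)$ is the product of the independent random variables $U_i:=\delta(X_1^{(i)})^{a_i}$, and $\PP(U_i\leq t)\gtrsim t^{\theta_i}$ for $0<t\leq1$ by \eqref{eq:shell}. Applying Lemma \ref{lem:product}(b) with $p_i=\theta_i$ and $s=Cn$, we find
\[
\EE f_0(\cP_n)\gtrsim n^{1-\theta}(\ln n)^{r-1}.
\]
Theorem \ref{thm:main} is proved.\qed

\subsection{Proof of Corollary \ref{cor:main}}

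Almost surely, $X_{n+1}$ is a vertex of $\cP_{n+1}$ if and only if it lies outside $\cP_n$. By symmetry this gives Efron's identity \cite{Efron},
\[
\EE f_0(\cP_{n+1})=(n+1)\,\EE\,\mu(Z\setminus\cP_n),
\]
and the claim follows from Theorem \ref{thm:main} with $j=0$.\qed

\section{Open problems}\label{sec:open}

Replacing a facet by its centroid in \eqref{eq:key} loses a constant factor. The following question, which is Open Problem 5.3 of \cite{BGT} for facets, is therefore not answered here.

\begin{problem}
Show that $\EE f_j(\cP_n)/\big(n^{1-\theta}(\ln n)^{r-1}\big)$ converges, and determine the limit.
\end{problem}

As $\beta_i\downarrow-1$, the measure $\mu_i$ tends to the uniform distribution on the unit sphere. If a block of dimension at least two has this distribution, then every sample point is a vertex. A lower bound that passes through the vertex number can then never exceed order $n$, so it cannot detect logarithmic factors.

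\begin{problem}
Determine the order of $\EE f_{d-1}(\cP_n)$ when two or more blocks are uniformly distributed on spheres.
\end{problem}

\end{document}
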